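# Proper base change on finite spaces by resolving the constant sheaf

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmona Sánchez, Maestro Pérez, Sancho de Salas and Torres Sancho characterized the maps of finite spaces that satisfy base change, the projection formula and local Verdier duality. They also proved a homological counterpart. We give a short proof of both results. Their combinatorial condition says that the chains of the fibre over $y$ resolve the constant sheaf on $f^{-1}(U_y)$. Computed with this resolution, the base change and projection morphisms are term-by-term identities.

## 1. The theorem

A finite space is a finite preordered set. The smallest open neighbourhood of $x$ is $U_x=\{x'\ge x\}$, and the closure of $x$ is $C_x=\{x'\le x\}$. A sheaf is a functor $x\mapsto F_x$ to abelian groups, and $D(X)$ is the unbounded derived category. For $S$ open or closed, $\mathbb Z_S$ is the constant sheaf on $S$ extended by zero, and $F_S=F\otimes\mathbb Z_S$.

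Let $f:X\to Y$ be a continuous map of finite spaces. Write $X_y=f^{-1}(y)$, and write $f_S:f^{-1}S\to S$ for the restriction over $S\subseteq Y$. The inverse image $f^*$ has right and left adjoints
$$
(f_*F)_y=\Gamma(f^{-1}U_y,F),\qquad (f_!F)_y=\operatorname*{colim}_{f^{-1}C_y}F .
$$
The functor $Rf_*$ has a right adjoint $f^!$, and $Lf_!$ has a left adjoint $f^\#$. Both are constructed in §6.

A *simplex* of a finite space $S$ is a nonempty set of pairwise comparable points. Let $\Delta(S)$ be the oriented chain complex of this simplicial complex, with homology $H_*(S)$ and cohomology $H^*(S)$. Call $S$ *acyclic* if it has the homology of a point. By universal coefficients, this is the same as having the cohomology of a point. The map $f$ is

- **c-proper** if $X_y\cap C_x$ is acyclic whenever $y\le f(x)$;
- **h-open** if $X_y\cap U_x$ is acyclic whenever $y\ge f(x)$.

Acyclic spaces are nonempty, so these conditions include the requirement in [1] that $f$ be closed, respectively open.

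For a map of finite spaces $g:Y'\to Y$, put $X'=Y'\times_YX$, with projections $f':X'\to Y'$ and $h:X'\to X$.

In the following lists, an arrow stands for the assertion that this canonical morphism is always an isomorphism. The data range over all $g$, all $F\in D(X)$ and $G,K\in D(Y)$, all closed $C\subseteq Y$ and all open $V\subseteq Y$. In item 2, they range over all sheaves $F$, points $y$ and integers $i$.

**List A (cohomology).**

1. $f$ is c-proper.
2. $(R^if_*F)_y\to H^i(X_y,F)$.
3. $g^*Rf_*F\to Rf'_*h^*F$.
4. $Rf_*F\otimes^LG\to Rf_*(F\otimes^Lf^*G)$.
5. $(Rf_*F)_C\to Rf_*(F_{f^{-1}C})$.
6. $(Rf_*F)_V\to Rf_*(F_{f^{-1}V})$.
7. $Rf_*R\mathcal Hom(F,f^!K)\to R\mathcal Hom(Rf_*F,K)$.
8. $R\mathcal Hom(f^*G,f^!K)\to f^!R\mathcal Hom(G,K)$.
9. $(f^!K)|_{f^{-1}V}\to f_V^!(K|_V)$.

**List B (homology).**

1. $f$ is h-open.
2. $H_i(X_y,F)\to(L_if_!F)_y$.
3. $Lf'_!h^*F\to g^*Lf_!F$.
4. $Lf_!(F\otimes^Lf^*G)\to Lf_!F\otimes^LG$.
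5. $Lf_!(F_{f^{-1}C})\to(Lf_!F)_C$.
6. $Lf_!(F_{f^{-1}V})\to(Lf_!F)_V$.
7. $R\mathcal Hom(Lf_!F,K)\to Rf_*R\mathcal Hom(F,f^*K)$.
8. $f^*R\mathcal Hom(G,K)\to R\mathcal Hom(f^*G,f^*K)$.
9. $f_C^\#(K|_C)\to(f^\#K)|_{f^{-1}C}$.

**Theorem** ([1]). *In each list, conditions 1, 2 and 3 are equivalent and imply all the others. If $Y$ is $T_0$, that is, a poset, then all nine conditions are equivalent.*

This comprises Theorems 3.2.8, 3.2.9 and 3.3.3 of [1], its Corollary 3.2.12, and the two characterization theorems of its §4.3. The $T_0$ hypothesis is implicit in [1], where the proof of Theorem 3.3.3 uses that $\{y\}$ is closed in $U_y$. It cannot be dropped (§7).

## 2. Earlier proofs and what is new

The only proof of the whole theorem that I know is the original one. The recent sequel [2] quotes the result from [1]. The original proof reaches conditions 2–4 in five steps:

- **(a)** base change at a point for sheaves, by induction on $|X|$, using Mayer–Vietoris and two further exact sequences;
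- **(b)** stability of c-properness under pullback;
- **(c)** general base change, by reducing complexes to sheaves and applying (a) to both $f$ and $f'$;
- **(d)** the projection formula for locally constant $G$, by two truncations and filtered colimits;
- **(e)** the general projection formula, by using (c) to pass to the fibres and applying (d) there.

Category theory offers a shorter route. Conditions 1–3 are the additive analogue of Grothendieck's characterization of proper and smooth functors, presented by Maltsiniotis [3]. Step (a) is a cofinality theorem in the style of Bousfield–Kan [4, XI.9] and Quillen's Theorem A [5]. Using cofinality removes the induction and handles complexes directly. It still leaves (b), the constant-coefficient case of (d), and the two passages to fibres in (c) and (e).

**The contribution here is to replace all five steps by one computation.** We resolve the constant sheaf on $f^{-1}U_y$ by projectives generated at points of the fibre $X_y$. After any base change, this remains a projective resolution *with the same generators*. The source and target of each comparison morphism then become the same complex. This proves conditions 2–6 simultaneously, for unbounded complexes, without (b), (d) or a reduction to fibres. The same construction also gives formulas for $f^!$ and $f^\#$, replacing the representability arguments of [1].

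The ingredients are classical. Chain resolutions for posets and categories go back at least to Deheuvels [6] and Oberst [7]. Specialized to condition 2, our computation is the usual proof of homological cofinality. The passage to conditions 7–9 is the formal adjunction argument of [1]; see also [8]. The functor $f^!$ is due to Navarro González [9], and $f^\#$ to [1].

No result of [1] is assumed. We use only standard homological algebra: Yoneda's lemma, universal coefficients, tensor–Hom adjunction, and the computation of derived functors by K-injective, K-projective and K-flat resolutions [10].

## 3. The resolution

Let $W$ be a finite space. For sheaves $E$ on $W^{\rm op}$ and $F$ on $W$, let $E\otimes_WF$ be the usual tensor product of functors. It is $\bigoplus_x E_x\otimes F_x$ modulo the relations that move a transition map from one factor to the other. Write $\mathbb Z^\circ_{C_x}$ for the sheaf on $W^{\rm op}$ that is $\mathbb Z$ on $C_x$ and zero elsewhere. By Yoneda's lemma,
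$$
\operatorname{Hom}_W(\mathbb Z_{U_x},F)=F_x=\mathbb Z^\circ_{C_x}\otimes_WF. \tag{3.1}
$$
In particular $\mathbb Z_{U_x}$ is projective, and so is its counterpart $\mathbb Z^\circ_{C_x}$ on $W^{\rm op}$. Also $\operatorname{Hom}_W(\mathbb Z,F)=\Gamma(W,F)$ and $\mathbb Z\otimes_WF=\operatorname{colim}_WF$.

For $S\subseteq W$, define complexes of sheaves on $W$ and on $W^{\rm op}$, respectively, by
$$
P(S)_x=\Delta(S\cap C_x),\qquad P^\circ(S)_x=\Delta(S\cap U_x).
$$
The transition maps are the inclusions. Choose a greatest element $\max\sigma$ and a least element $\min\sigma$ in each simplex $\sigma$. Then $\sigma\subseteq C_x$ exactly when $\max\sigma\le x$, and dually. Hence
$$
P_n(S)=\bigoplus_{\sigma}\mathbb Z_{U_{\max\sigma}},\qquad
P^\circ_n(S)=\bigoplus_{\sigma}\mathbb Z^\circ_{C_{\min\sigma}}, \tag{3.2}
$$
where $\sigma$ runs over the $n$-simplices of $S$. Exactness is checked on stalks, so we obtain the following.

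**Observation.** *The augmentation $P(S)\to\mathbb Z$ is a finite projective resolution on $W$ if and only if $S\cap C_x$ is acyclic for every $x\in W$. In particular, $f$ is c-proper if and only if $P(X_y)$ resolves $\mathbb Z$ on $f^{-1}U_y$ for every $y$. Dually, $f$ is h-open if and only if $P^\circ(X_y)$ resolves $\mathbb Z$ on $(f^{-1}C_y)^{\rm op}$ for every $y$.*

A space with a greatest or least element is acyclic, because its simplicial complex is a cone. So $P(W)$ and $P^\circ(W)$ always resolve $\mathbb Z$. Computing with them by (3.1) and (3.2) gives, for $Z\subseteq W$ closed and $U\subseteq W$ open,
$$
H^*(W,\mathbb Z_Z)=H^*(Z),\qquad H_*(W,\mathbb Z_U)=H_*(U). \tag{3.3}
$$
Thus "acyclic" agrees with "homologically trivial" in [1].

Finally, extension by zero is exact. It is left adjoint to restriction to an open set and right adjoint to restriction to a closed set. These restrictions therefore preserve K-injectives and K-projectives, respectively. It follows that $Rf_*$ commutes with restriction to open subsets of $Y$, that $Lf_!$ commutes with restriction to closed subsets, and that
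$$
(R^if_*F)_y=H^i(f^{-1}U_y,F),\qquad (L_if_!F)_y=H_i(f^{-1}C_y,F).
$$

## 4. Condition 1 implies conditions 2–6

For $F\in D(X)$ and $G\in D(Y')$, put $M=h^*F\otimes^Lf'^*G$. Pull back the counit $f^*Rf_*F\to F$ and the unit $F\to f^*Lf_!F$ by $h$, tensor with $f'^*G$, and take adjoints. This gives
$$
\kappa:g^*Rf_*F\otimes^LG\to Rf'_*M,\qquad
\lambda:Lf'_!M\to g^*Lf_!F\otimes^LG .
$$
For $G=\mathbb Z$ these are the morphisms in item 3, and taking also $Y'=\{y\}$ gives item 2. For $g=\mathrm{id}$ they are the morphisms in item 4, and taking also $G=\mathbb Z_C$ or $\mathbb Z_V$ gives item 5 or 6. So it suffices to prove the following.

**Proposition.** *If $f$ is c-proper, then $\kappa$ is an isomorphism. If $f$ is h-open, then $\lambda$ is an isomorphism.*

*Proof.* Represent $G$ by a K-flat complex, so that the tensor products above are ordinary ones. Fix $y'\in Y'$ and put $y=g(y')$.

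**Cohomology.** Put $W=f^{-1}U_y$ and $W'=f'^{-1}U_{y'}$, and regard $h$ as a map $W'\to W$. Every point of $W'$ has first coordinate $\ge y'$. Therefore
$$
h^{-1}(U_x)=U_{(y',x)}\qquad\text{for } x\in X_y. \tag{4.1}
$$
By the Observation, $P=P(X_y)$ is a finite projective resolution of $\mathbb Z$ on $W$. By (4.1) and the exactness of $h^*$, the complex $h^*P$ is a finite projective resolution of $\mathbb Z$ on $W'$.

View elements $t\in G_{y'}$ as sections over $U_{y'}$. For a complex $E$ on $W$ there is a natural chain map
$$
k_E:\operatorname{Hom}_W(E,F)\otimes G_{y'}\to\operatorname{Hom}_{W'}(h^*E,M),\qquad
\varphi\otimes t\mapsto h^*\varphi\otimes f'^*t,
$$
with the usual Koszul sign. For $E=\mathbb Z_{U_x}$ with $x\in X_y$, equations (3.1) and (4.1) show that $k_E$ is the identity
$$
F_x\otimes G_{y'}=M_{(y',x)} .
$$
The complex $P$ consists of finitely many such summands. Hence **$k_P$ is an isomorphism of complexes.**

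The map $k_P$ represents the stalk $\kappa_{y'}$, because derived Hom can be computed by resolving either variable. Explicitly, take $F$ K-injective and choose a K-injective resolution $M\to J$. The augmentation $P\to\mathbb Z$ gives a commutative diagram
$$
\begin{array}{ccccc}
\Gamma(W,F)\otimes G_{y'}&\xrightarrow{k_{\mathbb Z}}&\Gamma(W',M)&\longrightarrow&\Gamma(W',J)\\
\downarrow{\scriptstyle\simeq}&&\downarrow&&\downarrow{\scriptstyle\simeq}\\
\operatorname{Hom}_W(P,F)\otimes G_{y'}&\xrightarrow{k_P}&\operatorname{Hom}_{W'}(h^*P,M)&\xrightarrow{\simeq}&\operatorname{Hom}_{W'}(h^*P,J).
\end{array}
$$
Its top row is $\kappa_{y'}$, and the marked arrows are quasi-isomorphisms.

**Homology.** Put $W=f^{-1}C_y$, $W'=f'^{-1}C_{y'}$ and $P=P^\circ(X_y)$. Now $h^{-1}(C_x)=C_{(y',x)}$ in $W'$ for $x\in X_y$. So $P$ and $h^*P$ are finite projective resolutions of $\mathbb Z$ on $W^{\rm op}$ and $W'^{\rm op}$.

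For a complex $E$ on $W^{\rm op}$, define
$$
l_E:h^*E\otimes_{W'}M\to(E\otimes_WF)\otimes G_{y'}
$$
by applying $G_z\to G_{y'}$ to the summand $E_w\otimes F_w\otimes G_z$ indexed by $(z,w)\in W'$. For $E=\mathbb Z^\circ_{C_x}$ with $x\in X_y$, this is again the identity of $F_x\otimes G_{y'}$. So $l_P$ is an isomorphism of complexes.

Take $F$ K-projective and choose a K-projective resolution $Q\to M$. Then $\lambda_{y'}$ is the bottom row of the commutative diagram
$$
\begin{array}{ccccc}
h^*P\otimes_{W'}Q&\xrightarrow{\simeq}&h^*P\otimes_{W'}M&\xrightarrow{l_P}&(P\otimes_WF)\otimes G_{y'}\\
\downarrow{\scriptstyle\simeq}&&\downarrow&&\downarrow{\scriptstyle\simeq}\\
\operatorname{colim}_{W'}Q&\longrightarrow&\operatorname{colim}_{W'}M&\xrightarrow{l_{\mathbb Z}}&(\operatorname{colim}_WF)\otimes G_{y'},
\end{array}
$$
so it is a quasi-isomorphism. ∎

## 5. The converses

In each list, conditions 5 and 6 are equivalent. To see this, apply the projection morphism to the triangle $\mathbb Z_V\to\mathbb Z\to\mathbb Z_{Y\setminus V}$ and note that it is invertible on the middle term.

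Let $y\le f(x)$ and take $F=\mathbb Z_{C_x}$. By (3.3),
$$
(R^if_*F)_y=H^i(f^{-1}U_y\cap C_x)=H^i(\mathrm{pt}),
$$
since $x$ is a greatest element of $f^{-1}U_y\cap C_x$. By (3.3) again:

- A2 identifies this group with $H^i(X_y\cap C_x)$.
- A5, with $C=C_y$, identifies it with $H^i\big(f^{-1}(U_y\cap C_y)\cap C_x\big)$.

If $Y$ is $T_0$, then $U_y\cap C_y=\{y\}$. Hence A2 implies A1, and A5 implies A1 when $Y$ is $T_0$.

Dually, let $y\ge f(x)$ and take $F=\mathbb Z_{U_x}$. Then
$$
(L_if_!F)_y=H_i(f^{-1}C_y\cap U_x)=H_i(\mathrm{pt}).
$$
Condition B2 identifies this group with $H_i(X_y\cap U_x)$. So does B6 with $V=U_y$, when $Y$ is $T_0$. In either case B1 follows.

This proves the theorem for conditions 1–6.

## 6. The duality statements

### The adjoints

Sheaves on $X$ are left modules over the incidence ring $\Lambda_X$, via $F\mapsto\bigoplus_xF_x$. Sheaves on $X^{\rm op}$ are right modules. Apply §3 with $W=X$, and put
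$$
T=\bigoplus_{y\in Y}P(f^{-1}U_y),\qquad N=\bigoplus_{y\in Y}P^\circ(f^{-1}C_y).
$$
Functoriality in $y$ makes these bounded complexes of bimodules over $\Lambda_X$ and $\Lambda_Y$. By (3.2), their terms are finitely generated and projective over $\Lambda_X$.

The set $f^{-1}U_y\cap C_x$ has greatest element $x$ if $f(x)\ge y$, and is empty otherwise. So $P(f^{-1}U_y)$ resolves $\mathbb Z_{f^{-1}U_y}$ for every $f$, and dually for $P^\circ(f^{-1}C_y)$. Writing $\vee$ for the $\Lambda_X$-dual, we get
$$
Rf_*=\operatorname{Hom}_{\Lambda_X}(T,-)=T^\vee\otimes_{\Lambda_X}-,\qquad
Lf_!=N\otimes_{\Lambda_X}-=\operatorname{Hom}_{\Lambda_X}(N^\vee,-).
$$
Tensor–Hom adjunction now gives the required adjoints:
$$
f^!=R\operatorname{Hom}_{\Lambda_Y}(T^\vee,-),\qquad f^\#=N^\vee\otimes^L_{\Lambda_Y}- .
$$

### Conditions 7–9

As in [1], the morphisms in items 7–9 correspond to the projection morphisms under adjunction. We write out the correspondence, using $[-,-]$ for morphisms in a derived category.

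Apply $[-,K]$ to the morphism A4. The resulting map can be read in either of two ways:
$$
\begin{aligned}
{}[G,\,Rf_*R\mathcal Hom(F,f^!K)]&\to[G,\,R\mathcal Hom(Rf_*F,K)],\\
[F,\,R\mathcal Hom(f^*G,f^!K)]&\to[F,\,f^!R\mathcal Hom(G,K)].
\end{aligned}
$$
These are the maps induced by A7 and A8. Likewise, applying $[-,K]$ to B4 gives
$$
\begin{aligned}
{}[G,\,R\mathcal Hom(Lf_!F,K)]&\to[G,\,Rf_*R\mathcal Hom(F,f^*K)],\\
[F,\,f^*R\mathcal Hom(G,K)]&\to[F,\,R\mathcal Hom(f^*G,f^*K)],
\end{aligned}
$$
the maps induced by B7 and B8. By Yoneda's lemma, conditions 4, 7 and 8 are equivalent in each list.

Put $U=f^{-1}V$ and $Z=f^{-1}C$. Apply $[-,K]$ to A6 and $[K,-]$ to B5. By the last paragraph of §3, the resulting maps are
$$
\begin{aligned}
{}[F|_U,\,(f^!K)|_U]&\to[F|_U,\,f_V^!(K|_V)],\\
[(f^\#K)|_Z,\,F|_Z]&\to[f_C^\#(K|_C),\,F|_Z].
\end{aligned}
$$
These are induced by A9 and B9. Every complex on $U$ or $Z$ is the restriction of its extension by zero. So Yoneda's lemma gives A6 $\Leftrightarrow$ A9 and B5 $\Leftrightarrow$ B9. The theorem is proved. ∎

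## 7. Two remarks on the hypotheses

**The $T_0$ hypothesis is necessary.** Let $f$ include one point into the two-point indiscrete space. Then $f^*$ is a tensor equivalence, so condition 4 holds in both lists, and hence so do conditions 5–9. But $f$ is neither closed nor open, so condition 1 fails.

**Finiteness is not needed for B1–B8.** For infinite posets, use finite simplices and define acyclicity by homology. Then $P^\circ(X_y)$ is still a projective resolution when $f$ is h-open, possibly of infinite length. Both sides of $l_E$ commute with arbitrary direct sums in $E$. The same proof therefore shows that B1–B8 are equivalent for every map of posets.

In list A, finiteness matters. The map from an infinite discrete space to a point is c-proper, but A4 fails for $F=\mathbb Z$ and $G=\mathbb Q$, since $(\prod\mathbb Z)\otimes\mathbb Q\to\prod\mathbb Q$ is not surjective.
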